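\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem 1.2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\size}{\mathsf{size}}
\newcommand{\br}{\mathsf{bar}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Dl}{\mathsf D}

\title{Cores of Every Size in Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Granville and Ono on the existence of $t$-cores to all affine Weyl groups, by deciding for which weights of level one the atomic length takes every nonnegative value. In rank at least four there are just two kinds of gap: no self-conjugate core has size $2$, and no core of type $F_4$ has size $4$. The proof treats size as a quadratic form, and rests on the three-square theorem.
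\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Take an irreducible simply-laced root system of rank $\ell$, with root lattice $M$, Weyl vector $\rho$ and Coxeter number $h$. Let $c$ be the characteristic polynomial of a Coxeter element. One of Macdonald's identities \cite{Mac} reads
\begin{equation}\label{eq:mac}
\prod_{i\ge1}c(q^i)(1-q^{hi})^{\ell}=\sum_{x\in M}q^{\langle \frac h2x-\rho,\,x\rangle}.
\end{equation}
The right side shows that the product has no negative coefficient, but it does not say whether a coefficient can vanish. We answer this question, together with its analogue for every affine root system.

\subsection{Partitions}
A partition is a \emph{$t$-core} if none of its hooks has length $t$. In type $A_{t-1}$, the series \eqref{eq:mac} counts $t$-cores by their number of boxes. For a prime $t$ these partitions label the $t$-blocks of defect zero of the symmetric groups, and the following result was long known as the $t$-core conjecture.

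\begin{theorem}[\cite{GO}]\label{thm:GO}
If $t\ge4$, then there is a $t$-core of every size $N\ge0$.
\end{theorem}

Two relatives of this theorem are known. Baldwin, Depweg, Ford, Kunin and Sze \cite{BDFKS} showed that self-conjugate $t$-cores exist in every size except $2$, when $t=8$ or $t\ge10$. Kiming \cite{Kim} showed that $p$-bar-cores, which label spin characters of defect zero, exist in every size for primes $p\ge7$.

\subsection{Previous Work}
Thiel and Williams \cite{TW} defined the size of a core in any affine Weyl group as a sum over inversions. Stucky, Thiel and Williams \cite{STW} weighted this sum by root lengths. They showed that the result is the quadratic form $\langle\frac h2x-\rho^\vee,x\rangle$ on the coroot lattice, and used this to compute the average size of a simultaneous core.

Independently, Chapelier-Laget and Gerber \cite{CG} attached to each dominant weight $\Lambda$ the \emph{atomic length} $w\mapsto\operatorname{ht}(\Lambda-w\Lambda)$. For the basic weight $\Lambda_0$ of an untwisted algebra, this is the statistic of \cite{STW}. They observed that Theorem~\ref{thm:GO} says that an atomic length is onto $\N=\{0,1,2,\dots\}$, and raised the problem of finding out when this happens in general.

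The associated Diophantine equations are studied in \cite{BCG,LZZ}. Analogues of Theorem~\ref{thm:GO} at higher level in type $A$ are proved in \cite{CGJL,GN}, and \cite{CGJL} also has partial results in the other classical types. At level one, the three theorems above settle type $A$, the basic weight in type $C_\ell^{(1)}$, and type $A_{p-1}^{(2)}$ for prime $p$. The ternary sums that arise for $B_3^{(1)}$ and $D_4^{(2)}$ appear, without reference to root systems, in work of Sun \cite{Sun17}. We know of no earlier answer for the remaining infinite families or for the exceptional types of rank at least four.

\subsection{Cores of Level One}
Let $\Lambda$ be a dominant integral weight of an affine Kac--Moody algebra, twisted or not, with Weyl group $\widetilde W$. A \emph{$\Lambda$-core} is an element $\mu$ of the orbit $\widetilde W\Lambda$, and its \emph{size} is $\operatorname{ht}(\Lambda-\mu)$. By the \emph{rank} $\ell$ we mean one less than the number of simple roots.

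\begin{theorem}\label{thm:main}
Let $\Lambda$ have level one. If $\ell\ge3$, then every $N\in\N$ is the size of a $\Lambda$-core, with the following exceptions.
\begin{enumerate}
\item[(a)] In type $C_\ell^{(1)}$ with $\Lambda=\Lambda_0$ or $\Lambda_\ell$, the size $2$ is missing. For $\ell\ge4$ no other size is missing.
\item[(b)] In type $F_4^{(1)}$ with $\Lambda=\Lambda_0$, the size $4$ is missing, and no other.
\end{enumerate}
If $\ell\le2$, then the sizes have density zero in $\N$.
\end{theorem}

This solves the problem of \cite{CG} at level one, the level of Theorem~\ref{thm:GO}. We do not treat higher levels. In rank at least three, the only set of missing sizes that the theorem leaves undetermined is that of self-conjugate $6$-cores, which is case (a) with $\ell=3$. That set is finite \cite{Alp}, and equals $\{2,12,13,73\}$ under the generalized Riemann hypothesis \cite{HJ}.

\begin{corollary}
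Every coefficient of \eqref{eq:mac} is positive when $\ell\ge3$. For every odd $t\ge7$, prime or not, there are $t$-bar-cores of every size.
\end{corollary}

Following \cite{STW}, we first write size as a quadratic form and then split it into contributions from the runners of an abacus (Section~\ref{sec:models}). The use of three squares on a sublattice goes back to \cite{GO}. Our main new step is Theorem~\ref{thm:add}, which gives a single sublattice of rank three that works from \emph{every} starting point. It shows that the set of sizes is closed under adding the period of the abacus, so only small sizes need checking. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Type $A$ is quoted from \cite{GO}, and all other cases are proved here.

\section{Background}

\subsection{Affine Root Systems}
We use the conventions of \cite[Chapters 4 and 6]{Kac}. Let $\delta$ be the null root and $h=\operatorname{ht}(\delta)$. Let $V$ be the real span of $\alpha_1,\dots,\alpha_\ell$, with the normalized inner product. Then $\widetilde W=W\ltimes M$ for a lattice $M\subset V$. Define $\rho^\vee\in V$ by $\langle\rho^\vee,\alpha_i\rangle=1$ for $1\le i\le\ell$, and put
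\[
Q(x)=\Big\langle\frac h2x-\rho^\vee,x\Big\rangle=\frac{\|hx-\rho^\vee\|^2-\|\rho^\vee\|^2}{2h}.
\]

\begin{proposition}\label{prop:size}
Let $\Lambda$ have level one, and let $\omega$ be its projection to $V$. The $\Lambda$-cores are indexed by $x\in W\omega+M$, and $\size(x)=Q(x)-Q(\omega)$.
\end{proposition}

\begin{proof}
By the formula for translations \cite[\S6.5]{Kac}, the orbit $\widetilde W\Lambda$ consists of the weights $\Lambda+(x-\omega)-\frac12(\|x\|^2-\|\omega\|^2)\delta$ with $x\in W\omega+M$. Now take heights.
\end{proof}

Up to diagram automorphisms, the weights of level one in rank $\ell\ge3$ are $\Lambda_0$, for which $\omega=0$, together with $\Lambda_\ell$ in type $B_\ell^{(1)}$, the $\Lambda_i$ in type $C_\ell^{(1)}$, and $\Lambda_4$ in type $F_4^{(1)}$.

The table gives standard coordinates; compare \cite{Bou}. The lattice $\Dl_\ell$ consists of the vectors in $\Z^\ell$ with even sum. The lattice $\mathsf E_8$ consists of the vectors in $\Z^8\cup(\Z+\frac12)^8$ with even sum.
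\[
\begin{array}{c|c|c|c}
\text{type}&h&M&\rho^\vee\\\hline
B_\ell^{(1)}&2\ell&\Dl_\ell&(1,2,\dots,\ell)\\
C_\ell^{(1)}&2\ell&\sqrt2\,\Z^\ell&(1,3,\dots,2\ell-1)/\sqrt2\\
D_\ell^{(1)}&2\ell-2&\Dl_\ell&(0,1,\dots,\ell-1)\\
A_{2\ell-1}^{(2)}&2\ell-1&\Dl_\ell&(1,3,\dots,2\ell-1)/2\\
A_{2\ell}^{(2)}&2\ell+1&\Z^\ell&(1,3,\dots,2\ell-1)/2\\
D_{\ell+1}^{(2)}&\ell+1&\sqrt2\,\Z^\ell&(1,2,\dots,\ell)/\sqrt2\\
E_6^{(1)}&12&\{x\in\mathsf E_8:x_6=x_7=-x_8\}&(0,1,2,3,4,-4,-4,4)\\
E_7^{(1)}&18&\{x\in\mathsf E_8:x_7=-x_8\}&(0,1,2,3,4,5,-\frac{17}2,\frac{17}2)\\
E_8^{(1)}&30&\mathsf E_8&(0,1,2,3,4,5,6,23)\\
F_4^{(1)}&12&\Dl_4&(1,2,3,8)\\
E_6^{(2)}&9&\Dl_4&(1,3,5,11)/2
\end{array}
\]

\subsection{Sums of Three Squares}
Call a positive integer \emph{good} if it is not of the form $4^k(8m+7)$. By the theorem of Legendre and Gauss, a good integer is a sum of three squares. If it is also not divisible by $4$, then the three squares can be chosen with no common factor.

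Write $\Val(F)$ for the set of values of a polynomial $F$ at integer points, and call $F$ \emph{universal} if $\Val(F)=\N$. Put
\[
T(x)=\frac{x(x-1)}2,\qquad P(x)=\frac{3x^2-x}2,\qquad \square(x)=x^2 .
\]
In a sum such as $T+2T+\square$, each term has its own variable. Since $T(x)=T(1-x)$, the argument of $T$ can always be given either parity.

The next two lemmas are classical in substance; see \cite{Dic,Sun07,Sun17}. We include their short proofs.

\begin{lemma}\label{lem:ternary}
The following sums are universal:
\begin{gather*}
T+T+T,\qquad T+2T+2T,\qquad T+2T+\square,\qquad T+\square+\square,\\
2T+2T+\square,\qquad 2T+\square+\square,\qquad 4T+\square+2\square,\qquad T+2T+4T.
\end{gather*}
\end{lemma}

\begin{proof}
After completing squares, we need the following representations with $a,b,c$ odd:
\begin{align*}
8N+3&=a^2+b^2+c^2,&8N+5&=a^2+2b^2+2c^2,\\
8N+3&=a^2+2b^2+8x^2,&8N+1&=a^2+8x^2+8y^2,\\
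4N+2&=a^2+b^2+4x^2,&4N+1&=a^2+4x^2+4y^2,\\
2N+1&=a^2+2x^2+4y^2,&8N+7&=a^2+2b^2+4c^2.
\end{align*}
For the first six, write the left side as a sum of three squares and read off the parities modulo $8$. In the second, third and fourth, also apply $u^2+v^2=2(\frac{u+v}2)^2+2(\frac{u-v}2)^2$ to two squares of equal parity. The seventh follows from the fifth by the same identity and division by $2$. The eighth is the seventh applied to $8N+7$.
\end{proof}

An \emph{Eisenstein norm} is an integer $u^2+uv+v^2$ with $u,v\in\Z$.

\begin{lemma}\label{lem:forms}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(a)] If $n$ is good and $n\not\equiv1\pmod3$, then $n=2X^2+3Y^2+6Z^2$ for some integers $X,Y,Z$.
\item[(b)] If $3\mid n$ and $n=x^2+2y^2$, then $x,y$ can be chosen prime to $3$.
\item[(c)] If $n$ is good, then $3n=a^2+2\nu$, where $\nu$ is an Eisenstein norm and $3\nmid a\nu$. If $3n\equiv1\pmod 8$, then also $3n=a^2+8\nu'$, where $\nu'$ is an Eisenstein norm and $3\nmid a\nu'$.
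\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $n=a^2+b^2+c^2$ with $a\equiv b\pmod2$. The number of $a,b,c$ that are prime to $3$ is not one, so we can choose signs with $3\mid a+b+c$. Take $X=\frac{a-b}2$, $Y=\frac{a+b+c}3$ and $Z=\frac{a+b-2c}6$.

(b) In the factorial ring $\Z[\sqrt{-2}]$ we have $3=\pi\bar\pi$, with $\pi$ and $\bar\pi$ not associate. Write $x+y\sqrt{-2}=\pi^i\bar\pi^j\xi$ with $\xi$ prime to $3$. Then $\pi^{i+j}\xi=x'+y'\sqrt{-2}$ has norm $n$ and is not divisible by $3$. As $x'^2\equiv y'^2\pmod3$, both $x'$ and $y'$ are prime to $3$.

(c) By (a), $9n=2X^2+3Y^2+6Z^2$. Then $X=3X'$ and $3n=Y^2+2Z^2+6X'^2$. Since $6X'^2=(2X')^2+2X'^2$, we may assume $(Y,Z)\ne(0,0)$. By (b) we may then assume $3\nmid YZ$. Take $a=Y$ and $\nu=Z^2+3X'^2$. If $3n\equiv1\pmod8$, then $4\mid\nu$. Since $2$ is inert in the Eisenstein integers, $\nu/4$ is again a norm.
\end{proof}

\section{Combinatorial Models}\label{sec:models}

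\subsection{Runners}
Define
\[
f_{t,j}(x)=tT(x)+jx,\qquad F_t[m,n](x_m,\dots,x_n)=\sum_{j=m}^nf_{t,j}(x_j),\qquad \br_t=F_t\big[1,\lceil t/2\rceil-1\big].
\]
For $x\ge0$, the number $f_{t,j}(x)$ is the sum of the first $x$ terms of $j,j+t,j+2t,\dots$. Likewise $f_{t,j}(-x)$ is the sum of the first $x$ terms of $t-j,2t-j,\dots$. So $f_{t,j}\ge0$ for $0\le j\le t$, and for odd $t$ the polynomial $\br_t$ gives the size of a $t$-bar-core in terms of its abacus.

Note that $f_{3,1}=P$, and that $f_{4,1}(x)=T(2x)$ takes all triangular values. Two runners can be merged by the identity
\begin{equation}\label{eq:pair}
f_{2n,j}(x)+f_{2n,n-j}(y)=f_{n,j}(x-y)+nT(x+y).
\end{equation}
Because the argument of $T$ can be given either parity, the left side has the same values as $f_{n,j}+nT$.

\subsection{Sizes as Sums over Runners}
Type $C_\ell^{(1)}$ is postponed to Section~\ref{sec:C}. For an integer vector $x$, write $\Sigma x$ for the sum of its coordinates.

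\begin{proposition}\label{prop:models}
The sets of sizes are as follows. The weight is $\Lambda_0$ unless another is named, and $\supseteq$ marks a lower bound.
\[
\begin{array}{l|l}
A_{2\ell}^{(2)}&\Val(\br_{2\ell+1})\\
D_{\ell+1}^{(2)}&\Val(\br_{2\ell+2})\\
A_{2\ell-1}^{(2)}&\Val(F_{2\ell-1}[0,\ell-1])\\
B_\ell^{(1)}&\Val(F_{2\ell}[0,\ell-1])\\
B_\ell^{(1)},\ \Lambda_\ell&\Val(F_{2\ell}[1,\ell])\\
D_\ell^{(1)}&\Val(F_{2\ell-2}[0,\ell-1])\\
E_6^{(1)}&\supseteq1+\Val(F_{12}[0,4])\\
E_7^{(1)}&\supseteq2+\Val(F_{18}[0,5])\\
E_8^{(1)}&\supseteq8+\Val(F_{30}[0,7])\\
E_6^{(2)}&\{\br_9(x)-1:\Sigma x\text{ odd}\}\\
F_4^{(1)}&\{F_{12}[2,5](x)-2:\Sigma x\text{ odd}\}\\
F_4^{(1)},\ \Lambda_4&\{F_{12}[2,5](x):\Sigma x\text{ even}\}\cup\big(1+\Val(F_{12}[1,4])\big)
\end{array}
\]
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:size} one coordinate at a time, using
\begin{align}
\tfrac t2x^2-ax&=f_{t,t/2-a}(x),&f_{t,-j}(1-x)&=f_{t,j}(x)-j,\label{eq:int}\\
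\tfrac t2(\tfrac12-y)^2-a(\tfrac12-y)&=f_{t,a}(y)+\tfrac t8-\tfrac a2,&f_{t,j}(-y)&=f_{t,t-j}(y).\label{eq:half}
\end{align}
The classical types with weight $\Lambda_0$ follow from the first identity in \eqref{eq:int}. When $M=\Dl_\ell$, the runner $j=0$ is present. The substitution $x_0\mapsto1-x_0$ then removes the parity condition. For $\Lambda_\ell$ in type $B$, we have $\omega=(\frac12,\dots,\frac12)$ and $W\omega+M=(\Z+\frac12)^\ell$, and \eqref{eq:half} applies.

In type $E$, use vectors with half-integer coordinates. Fix the last three coordinates to be $(-\frac12,-\frac12,\frac12)$ for $E_6$, and the last two to be $(-\frac12,\frac12)$ for $E_7$. Then \eqref{eq:half} gives the stated sums, with constants $\frac52-\frac32=1$ for $E_6$, $6-4=2$ for $E_7$, and $30-22=8$ for $E_8$. Changing the sign of the first coordinate removes the parity condition without changing $Q$.

For $\Lambda_0$ in types $E_6^{(2)}$ and $F_4^{(1)}$, the last coordinate contributes $f_{9,-1}$ and $f_{12,-2}$ respectively. The second identity in \eqref{eq:int} converts these, and reverses the parity of $\Sigma x$.

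For $\Lambda_4$ we have $\omega=(0,0,0,1)$ and $Q(\omega)=-2$. The set $W\omega+M$ is the union of $\Z^4\setminus\Dl_4$ and $(\Z+\frac12)^4$. Apply \eqref{eq:int} to the first part and \eqref{eq:half} to the second.
\end{proof}

\section{Sizes of Bar-Cores}

\subsection{Adding the Period}

\begin{theorem}\label{thm:add}
Let $F=F_t[m,n]$ with $m\le1$ and $n\ge5$. If $N$ is a value of $F$, then so is $N+t$.
\end{theorem}

\begin{proof}
Let $F(x)=N$, and consider the vectors
\[
v_1=e_1+e_2-e_3,\qquad v_2=e_1+e_3-e_4,\qquad v_3=e_2+e_3-e_5 .
\]
Each has squared length $3$ and coordinate sum $1$, and each is orthogonal to $\sum_j je_j$. Moreover $v_1$ is orthogonal to $v_2$ and $v_3$, and $\langle v_2,v_3\rangle=1$. Hence $F(x+pv_1+rv_2+sv_3)=N+tG$, where
\[
2G=3p^2+3r^2+2rs+3s^2+\alpha p+\beta r+\gamma s
\]
and $\alpha,\beta,\gamma$ are the odd integers $2\langle v_i,x\rangle-1$. We must solve $G=1$.

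Put $y=r+s$ and $z=r-s$, so that $y$ and $z$ are arbitrary integers of equal parity. Put $A=\frac{\beta+\gamma}2$ and $B=\frac{\beta-\gamma}2$, which have opposite parities. Then
\begin{equation}\label{eq:G}
2G=3p^2+\alpha p+2y^2+Ay+z^2+Bz,
\end{equation}
and the equation $G=1$ becomes
\[
2(6p+\alpha)^2+3(4y+A)^2+6(2z+B)^2=K,\qquad\text{where } K=48+2\alpha^2+3A^2+6B^2 .
\]
We have $K\equiv2\alpha^2\not\equiv1\pmod3$. If $A$ is odd, then $K\equiv5\pmod8$. If $A$ is even, then $K\equiv8+3A^2\pmod{16}$, which is $8$ or $4$. So $K$ is good, and Lemma~\ref{lem:forms}(a) gives
\[
K=2X^2+3Y^2+6Z^2 .
\]
Any such representation has $X\equiv\pm\alpha\pmod3$. Thus, if $X$ is odd, we can choose its sign so that $X=6p+\alpha$.

\emph{Suppose that $A$ is odd.} Then $Y$ is odd and $X^2+3Z^2\equiv1\pmod4$, so $X$ is odd and $Z$ is even. After choosing the sign of $Y$, we can write $Y=4y+A$ and $Z=2z+B$. The right side of \eqref{eq:G} now equals $2$. Reducing it modulo $2$ gives $y\equiv z$, as required.

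\emph{Suppose that $A$ is even.} Then $Y$ is even. If $Y\not\equiv A\pmod4$, then $X^2+3Z^2=(K-3Y^2)/2\equiv2\pmod4$, which is impossible. So $Y=4y+A$, and $X^2+3Z^2\equiv4\pmod8$.

If $X=2X'$ and $Z=2Z'$ are even, then $X'+Z'$ is odd. In that case replace $(X,Z)$ by $(X'+3Z',X'-Z')$, which preserves $X^2+3Z^2$. So we may assume that $X$ and $Z$ are odd, and write $Z=2z+B$. Replacing $Z$ by $-Z$ changes the parity of $z$, so we can arrange $y\equiv z\pmod2$.
\end{proof}

\subsection{Nine Runners}
The case $t=9$ needs a separate argument. We include a parity condition that will be used for $E_6^{(2)}$.

\begin{proposition}\label{prop:nine}
Every $N\ge1$ equals $\br_9(x)$ for some $x$ with $\Sigma x$ odd.
\end{proposition}

\begin{proof}
Write $(a;q)=\prod_{i\ge0}(1-aq^i)$, and let $\epsilon=\pm1$. Jacobi's triple product gives
\[
\sum_x\epsilon^xq^{f_{t,j}(x)}=(-\epsilon q^j;q^t)(-\epsilon q^{t-j};q^t)(q^t;q^t).
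\]
Put $\varphi_\epsilon(q)=\sum_x\epsilon^xq^{P(x)}$. Let $C(q)=(q^3;q^3)^3/(q;q)$ be the generating function \eqref{eq:mac} of $3$-cores. Comparing products, we find
\[
\sum_{x\in\Z^4}\epsilon^{\Sigma x}q^{\br_9(x)}=\frac{(-\epsilon q;q)(q^9;q^9)^4}{(-\epsilon q^9;q^9)}=\varphi_\epsilon(q)\,\varphi_\epsilon(q^3)\,C(q^3).
\]
So it is enough to write $N=P(x)+3(P(y)+k)$, with $x+y$ odd and $k$ the size of a $3$-core.

In type $A_2$ we have $6Q(x)+2=\|3x-\rho\|^2$. The root lattice is a scaled copy of the Eisenstein integers, in which $\rho$ is a unit, and the six units represent all invertible classes modulo $3$. Hence the numbers $3k+1$ are exactly the Eisenstein norms prime to $3$.

For $m\ge0$, Lemma~\ref{lem:forms}(c) with $n=8m+3$ gives $24m+9=(6y-1)^2+8(3k+1)$. That is, $m=P(y)+k$. On the other hand, $\varphi_{-1}(q)C(q)=(q^3;q^3)^3$ is a series in $q^3$. So when $3\nmid m$, there are equally many solutions with $y$ even and with $y$ odd, and both parities occur.

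It remains to find a value $P(x)\le N$ that is congruent to $N$ modulo $3$ but not modulo $9$. One of $0,12,1,7,2,5$ will do, unless $N\in\{1,2,9\}$. These three numbers are the values of $\br_9$ at $e_1$, $e_2$ and $e_2+e_3+e_4$.
\end{proof}

\subsection{Universal Sums}

\begin{theorem}\label{thm:sums}
The polynomial $\br_t$ is universal for every $t\ge7$. So are
\[
F_5[0,2],\quad F_6[0,2],\quad F_6[1,3],\quad F_{12}[0,4],\quad F_{18}[0,5],\quad F_{30}[0,7].
\]
\end{theorem}

\begin{proof}
\emph{The sums $\br_t$ for $t\ge11$, $F_{18}[0,5]$ and $F_{30}[0,7]$.} By Theorem~\ref{thm:add}, we only need the values $0,\dots,t-1$. For $\br_t$, use $f_{t,j}(1)=j$ and $f_{t,j}(-1)=t-j$, together with $t/2=1+(t/2-1)$ when $t$ is even. For the other two sums, the vectors with entries in $\{0,1\}$ give $0,\dots,15$ and $0,\dots,28$ respectively. The remaining values are $f_{18,2}(-1)=16$, $f_{18,1}(-1)=17$ and $f_{30,1}(-1)=29$.

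\emph{The sums $F_5[0,2]$ and $\br_7$.} Let $t=5$ or $7$ accordingly. Completing squares, we must write $8tN+35$ as a sum of squares of three integers congruent to $\pm1,\pm3,\pm5$ modulo $2t$. Take a representation by three squares with no common factor. All three are odd, and their sum is divisible by $t$. Their residues modulo $t$ are therefore $\{0,1,4\}$ for $t=5$ and $\{1,2,4\}$ for $t=7$, as required.

\emph{The sums $F_6[0,2]$ and $F_6[1,3]$.} We must write $n=12N+14$ as a sum of squares of integers congruent to $\pm1,\pm2,3$ modulo $6$. Likewise we must write $n=12N+5$ using the classes $\pm1,\pm2,0$. In any representation $n=a^2+b^2+c^2$, we can order the terms so that $a\equiv b\not\equiv c\pmod2$. Exactly one of $a,b,c$ is divisible by $3$, and it suffices that this is not $c$.

Start from a representation with no common factor, and suppose that $3\mid c$. Choose signs with $3\mid a+b$, and put $p=\frac{a+b}2$ and $m=\frac{a-b}2$. Then $n=c^2+2p^2+2m^2$. If $c=p=0$, then $n=2$, which is false. So Lemma~\ref{lem:forms}(b) gives $c^2+2p^2=c'^2+2p'^2$ with $3\nmid c'$. Now $n=(p'+m)^2+(p'-m)^2+c'^2$ is a representation of the required kind.

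\emph{The remaining sums.} The case of $\br_9$ follows from Proposition~\ref{prop:nine}. By \eqref{eq:pair}, the sums $\br_8$, $\br_{10}$ and $F_{12}[0,4]$ have the same values as
\[
T+2T+4T,\qquad F_5[0,2]+5T,\qquad 3(T+2T+4T)+f_{12,1}+f_{6,2},
\]
respectively. All three are universal, by Lemma~\ref{lem:ternary} and the case $t=5$. For the last one, note that $f_{12,1}+f_{6,2}$ takes the values $0,1,2$.
\end{proof}

\section{Sizes of Cores in General Type}\label{sec:proof}

\begin{restated}
Let $\Lambda$ have level one. If $\ell\ge3$, then every $N\in\N$ is a size, except in two cases. For $\Lambda_0$ and $\Lambda_\ell$ in type $C_\ell^{(1)}$, the size $2$ is missing, and it is the only one when $\ell\ge4$. For $\Lambda_0$ in type $F_4^{(1)}$, the only missing size is $4$. If $\ell\le2$, the sizes have density zero.
\end{restated}

Suppose first that $\ell\le2$. By Proposition~\ref{prop:size}, a fixed nonconstant linear function of the size is a value of a fixed positive definite integral form in at most two variables. Such values have density zero, by the theorem of Landau and Bernays. From now on $\ell\ge3$. Type $A_\ell^{(1)}$ is Theorem~\ref{thm:GO}.

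\subsection{Types B and D, and the Twisted Families}
Set some variables to zero in each of the first six sums of Proposition~\ref{prop:models}. We obtain either $\br_t$ with $t\ge7$, or one of $F_5[0,2]$, $F_6[0,2]$ and $F_6[1,3]$. Theorem~\ref{thm:sums} finishes these types.

\subsection{Type C}\label{sec:C}
By the diagram automorphism, we may assume that $\Lambda=\Lambda_i$ with $0\le i\le\ell/2$. Index the coordinates by the odd numbers $a=1,3,\dots,2\ell-1$. The cores are the points $z/\sqrt2$, where $z\in\Z^\ell$ has exactly $i$ odd coordinates, and
\[
\size(z)=\frac{i(\ell-i)}2+\sum_ag_a(z_a),\qquad g_a(z)=\frac{\ell z^2-az}2 .
\]
The indicator vectors of $i$-element sets have all the sizes $0,1,\dots,i(\ell-i)$. Changing a coordinate $z_a$ from $0$ to $2$ adds $2\ell-a$ to the size.

For $i=0$ we have $g_a(2x)=f_{4\ell,2\ell-a}(x)$, so every size is a sum of distinct odd numbers. Hence $2$ is not a size. Every other $N<2\ell$ is a size, and so is $2\ell+2=3+(2\ell-1)$.

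For $a<\ell$, call the pair $\{a,2\ell-a\}$ \emph{mixed} if $z_a$ and $z_{2\ell-a}$ have different parities. With $k=z_a+z_{2\ell-a}$ and $w=z_a-z_{2\ell-a}$, the pair contributes
\begin{equation}\label{eq:Cpair}
\frac\ell4(k^2-2k)+\frac\ell4w^2+\frac{\ell-a}2w .
\end{equation}
Fix $w$ and vary $k$.
\begin{itemize}
\item For a mixed pair, $k=2\kappa+1$ and the first term is $\ell\kappa^2-\ell/4$. Exactly one of the two coordinates is odd, whatever $\kappa$ is.
\item For any other pair, $k=2\kappa$ and the first term is $2\ell T(\kappa)$. The substitution $\kappa\mapsto1-\kappa$ lets us prescribe the common parity of the two coordinates.
\item If $\ell$ is odd, the unpaired coordinate contributes $\ell T(z_\ell)$, and again its parity can be prescribed.
\end{itemize}
So each core $z$ lies in a family of cores whose sizes form a translate of $\ell\Val(R)$. Here $R$ has a term $\square$ for each mixed pair, a term $2T$ for each other pair, and a term $T$ if $\ell$ is odd. We now apply Lemma~\ref{lem:ternary} to $R$.

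\subsubsection{Odd $\ell\ge5$}
The sum $R$ is always universal, so the set of sizes is closed under adding $\ell$. For $i>0$ it contains $0,\dots,\ell-1$. For $i=0$ the small sizes found above give everything except $2$.

\subsubsection{Even $\ell\ge6$}
Let $i$ be even, so that the number of mixed pairs is even. If there are none, then $\Val(R)=2\N$. If there are two, then $R$ contains $2T+\square+\square$. If there are four or more, then Lagrange's theorem applies. So the set of sizes is closed under adding $2\ell$, which finishes the case $i=0$.

For even $i\ge2$, indicator vectors give the sizes $0,\dots,2\ell-4$. The indicator vectors of sizes $0$ and $1$ vanish at $a=1$ and $a=3$, because $i+1\le\ell-2$. Changing one of these two coordinates to $2$ gives the sizes $2\ell-3$, $2\ell-2$ and $2\ell-1$.

Let $i$ be odd. Take the indicator vector of $(i-1)/2$ whole pairs and one further index $a$. Then $R$ contains $2T+2T+\square$, so it is universal. The size is $\frac12(i(\ell-i)+\ell-a)$, and as $a$ varies this runs through $\ell$ consecutive integers. So all larger integers are sizes. All smaller ones are sizes of indicator vectors.

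\subsubsection{The case $\ell=4$}
By \eqref{eq:Cpair}, the two pairs contribute as follows.
\[
\begin{array}{c|c|c}
&\text{not mixed}&\text{mixed}\\\hline
\{1,7\}&8T+f_{8,1}&4\square+f_{8,3}-\frac32\\
\{3,5\}&8T+f_{8,3}&4\square+f_{8,1}-\frac12
\end{array}
\]
By \eqref{eq:pair}, $f_{8,1}+f_{8,3}$ has the same values as $T+4T$. So for $i=0$ the sizes are the values of $T+4(T+2T+2T)$. For $i=2$, two mixed pairs give the values of $T+4(T+\square+\square)$. Since $T$ takes the values $0,1,3,6$, both sums take every value except $2$. For $i=2$, the size $2$ comes from an indicator vector.

For $i=1$ the sizes are the values of
\[
4\square+8T+\big(f_{8,3}(x)+f_{8,3}(y)\big)\qquad\text{and}\qquad4\square+8T+\big(1+f_{8,1}(x)+f_{8,1}(y)\big).
\]
Given $m\in\Z$, choose $x,y$ with $x-y=m$ and $x+y\in\{0,1\}$. The two brackets are then $2m^2$ and $2m^2+1$, in some order. Since $4T+\square+2\square$ is universal, every $N$ is a size.

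\subsubsection{The case $\ell=3$, $i=1$}
Here $24\,\size(z)+11=\sum_ay_a^2$, where $y_a=6z_a-a$. Write $24N+11$ as a sum of three odd squares. Exactly one of them is divisible by $3$, so after ordering and choosing signs they define a vector $z\in\Z^3$.

If $z_1$ and $z_5$ are both odd, replace $(y_1,y_5)$ by $(-y_5,-y_1)$, which makes both even. Changing the sign of $y_3$ changes the parity of $z_3$. So we can make exactly one coordinate odd.

\subsection{Type E}
In the untwisted types, a positive root $\alpha$ has size $h-\operatorname{ht}(\alpha)$. So $0,\dots,h-1$ are sizes. Proposition~\ref{prop:models} and Theorem~\ref{thm:sums} give every $N\ge8$. Type $E_6^{(2)}$ follows from Propositions~\ref{prop:models} and~\ref{prop:nine}.

\subsection{Type F$_4$}

\subsubsection{The weight $\Lambda_4$}
The size $1$ occurs by Proposition~\ref{prop:models}. For $N\ne1$, choose $w\in\{0,1\}$ with $w\equiv N\pmod2$. By \eqref{eq:pair}, the universal sum $F_6[0,2]$ has the same values as $P+3T+6T$. So $N-2w$ is $P(X)$ plus a value of $3T+6T$, for some $X\in\Z$.

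Now $f_{12,3}$ has the same values as $3T$, and $f_{6,2}(w)=2w$. Using \eqref{eq:pair} again, we can therefore write
\[
N=P(X)+f_{12,2}(x_2)+f_{12,3}(x_3)+f_{12,4}(x_4)\qquad\text{with }x_2-x_4=w .
\]
If $X=1-2x_1$ is odd, then $P(X)=1+f_{12,1}(x_1)$, so $N\in1+\Val(F_{12}[1,4])$.

If $X=2x_5$ is even, then $P(X)=f_{12,5}(x_5)$, so $N=F_{12}[2,5](x)$. Modulo $2$ we have $N\equiv x_3+x_5$, and hence $\Sigma x\equiv N+w\equiv0$. In both cases $N$ is a size, by Proposition~\ref{prop:models}.

\subsubsection{The weight $\Lambda_0$}
The only solution of $F_{12}[2,5](x)=6$ is $x=e_2+e_4$, which has even sum. So $4$ is not a size.

To produce the other sizes, we pass to a dilated alcove. Suppose that $y\in\Dl_4$ satisfies $12\nmid\langle y,\alpha\rangle$ for every root $\alpha$. Then $W\ltimes12\Dl_4$ moves $y$ into the interior of the $12$-fold dilation of the fundamental alcove. The highest root has height $11$, so the only lattice point there is $\rho^\vee$. Hence $\|y\|^2=\|12x-\rho^\vee\|^2=24Q(x)+78$ for some $x\in\Dl_4$.

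We apply this to
\[
y=(8u+4v,\ 4v+2a+b,\ 4v-2a+b,\ 4v-2b),\qquad\|y\|^2=64\nu+8a^2+6b^2,
\]
where $\nu=u^2+uv+v^2$, $b$ is odd, and $3\nmid a\nu$. The roots are $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Up to sign, their pairings with $y$ that are divisible by $4$ are
\[
4a,\qquad4(2u+v),\qquad4(u+2v),\qquad4(u-v).
\]
None of these is divisible by $3$, because $\nu\equiv(u-v)^2\pmod3$. Therefore
\[
\frac{a^2+8\nu-9}3+\frac{b^2-1}4
\]
is a size. The second term takes the values $0,2,6,12,20,30$, among others. By Lemma~\ref{lem:forms}(c), the first term takes the following values:
\begin{itemize}
\item every $8m$ with $m\ge0$, since $24m+9=a^2+8\nu$;
\item every $4K-3$ with $K$ good, since $3K=a'^2+2\nu$ gives $12K=(2a')^2+8\nu$.
\end{itemize}

If $N\ne4$ is even, subtract $0$, $2$, $12$ or $6$ to reach a nonnegative multiple of $8$.

If $N$ is odd, write $N=4K-3$ or $N=4K-1$. In the first case, subtracting $0$, $12$ or $20$ shows that it suffices for one of $K$, $K-3$, $K-5$ to be good. In the second case, subtracting $2$, $6$ or $30$ shows that it suffices for one of $K$, $K-1$, $K-7$ to be good.

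Suppose that $K$ is not good. If $K\equiv7\pmod8$, then $K-5$ and $K-1$ are good. Otherwise $4\mid K$ and $K\ge28$, so $K-3$ and $K-7$ are good. Thus every $N\ne4$ is a size, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
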